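\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Galerkin Proper Orthogonal Decomposition for Subdiffusion\\ beyond the Training Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Error bounds for proper orthogonal decomposition (POD) usually concern the trajectory that supplied the snapshots. We prove bounds for other inputs, other fractional orders and all later times. The basis comes from a single run of the Galerkin-L1 scheme of order $\al\in(0,1]$ in dimension $d$. The run may be arbitrarily short, and its source may depend on time in an arbitrary way. Let $\rho^2$ be the sum of the neglected POD eigenvalues. For a class of analytic inputs and all orders up to $\al$, the prediction error at positive times is $O(\rho^{1-\ep})$ for every $\ep>0$ if $\al d<2$. It is $O(\rho^\kappa)$ for some $\kappa>0$ if $\al d=2$, and $O(\exp(-\kappa|\log\rho|^\theta))$ with $\theta=d(2-\al)/(2d-2)$ if $\al d>2$. Explicit examples show that the threshold $\al d=2$ and the exponent $\theta$ are sharp. We also obtain convergence rates that are uniform over all square integrable inputs and all orders. They give a priori estimates for optimal control with snapshots from an arbitrary nonzero control. The heat equation is included.
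\end{abstract}

\section{Introduction}
This paper concerns reduced-order models for the problem
\begin{equation}\label{eqn:fde}
\partial_t^\al u-\Delta u=g(t)p(x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=0,
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d=1,2,3$. The \emph{profile} $p$ satisfies $\|p\|_{L^2(\Omega)}\le1$, and the scalar function $g$ is the \emph{input}. For $0<\al<1$,
\[
\partial_t^\al u(t)=\frac1{\Gamma(1-\al)}\int_0^t(t-s)^{-\al}u'(s)\,ds
\]
is the Caputo derivative, and $\al=1$ gives the heat equation. Free decay from a smooth initial value $v$ also has this form: up to scaling, $u-v$ solves \eqref{eqn:fde} with $g=1$ and $p=\Delta v$.

In optimal control, and in the identification of the input or the order, \eqref{eqn:fde} must be solved many times. The memory of $\partial_t^\al$ makes each solve expensive. Jin and Zhou \cite{JZ} therefore combined finite elements and L1 time stepping with proper orthogonal decomposition (POD); see also \cite{FWW}. Following Kunisch and Volkwein \cite{KV01}, they bounded the error by the neglected POD eigenvalues. Like the refinements in \cite{Singler,Koc,GN}, their bound concerns the trajectory from which the snapshots were taken, which is already known. The method is useful only if it is also accurate for data that it has not seen. An experiment in \cite[Section 4.3]{JZ} suggests that it is, and the authors point out that their theorem does not cover this case.

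We study this question in the following setting. One \emph{training run} of order $\al$ is computed on $(0,T)$, with $N$ steps of size $\tau$. Its input $g\in L^2(0,T)$ is arbitrary, except that we start the clock when the input is switched on:
\begin{equation}\label{eqn:supp}
0\in\operatorname{supp}g.
\end{equation}
The first $m$ $H_0^1(\Omega)$-POD modes span a space $X_m$, and $\rho_m^2$ is the sum of the neglected eigenvalues. A \emph{query} has its own order $\beta$, step size $\tau'$ and input $q$, and it runs for all $t>0$. Let $V$ and $V_m$ be its full and reduced solutions. Our main result, Theorem \ref{thm:main}, states that for $\beta\le\al$, for a class of analytic inputs $q$, and for any $t_*,\ep>0$,
\begin{equation}\label{eqn:intro}
\sup_{t\ge t_*}\|V(t)-V_m(t)\|_{L^2(\Omega)}\le C
\begin{cases}
\rho_m^{1-\ep},&\al d<2,\\
\rho_m^{\kappa},&\al d=2,\\
\exp(-\kappa|\log\rho_m|^\theta),&\al d>2,
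\end{cases}
\end{equation}
as long as $e^{-c_0N}\le\rho_m\le e^{-1}$. Here $\kappa,c_0>0$, and throughout the paper
\begin{equation}\label{eqn:theta}
\theta=1\ \text{ if }\al d\le2,\qquad \theta=\frac{d(2-\al)}{2(d-1)}\ \text{ if }\al d\ge2 .
\end{equation}
For subdiffusion in one or two dimensions, the prediction error is thus bounded by almost the same quantity as the training error, however short the run. Theorem \ref{thm:lower} shows that this fails for $\al d\ge2$, and that $\theta$ cannot be increased.

Theorem \ref{thm:all} treats all square integrable inputs and all orders $\beta\in(0,1]$ at once. For every training input, the worst-case error is $O(m^{-1-\al/2})$. If $g$ does not start infinitely slowly, it is $O(\exp(-cm^{\theta/2})+\tau^\al/m)$. For the heat equation in three dimensions the first term is $\exp(-cm^{3/8})$, and the exponent $3/8$ is sharp. Theorem \ref{thm:profile} gives a slower rate for new spatial profiles, under a nondegeneracy condition.

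Earlier work approaches the question in several ways. In optimal control, the a priori estimates of Hinze and Volkwein \cite{HV} use snapshots of the unknown optimal solution. The lack of a rate for other snapshots led to a posteriori estimates \cite{TV} and to methods that update the basis \cite{KV08}. Sensitivity estimates \cite{RP,MXZ} treat small changes of the data. The bounds discussed in \cite{GGN} hold between sampled times and parameters, and \cite{CLZ} takes snapshots from an auxiliary problem. If the training input is an impulse or a step, Duhamel's formula transfers the error to other inputs for the same equation on the same interval; compare the relation between POD and Gramians in \cite{Rowley}. Krylov spaces built directly from the operator and the data \cite{MN,WWZ} need no training run, but their analysis does not apply to a POD space. We know of no earlier convergence rate for POD with an arbitrary training input, with a different order, or for all times beyond the training interval.

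The proof studies the error $E(w)$ of the reduced resolvent. Whatever the input, a training error $e^{-\ell}$ forces $E$ to be small at real frequencies $w$ of size $\ell^\al$. We propagate this smallness by the classical two-constants argument \cite{Ransford,Trefethen}, after dividing out the poles of $E$ below that frequency. There are $O(\ell^{\al d/2})$ such poles, and comparing this number with $\ell$ gives the threshold. A gain from a sparse spectrum is familiar from M\"untz-type theorems \cite{BE} and from the superlinear convergence of conjugate gradients \cite{BK}.

Section \ref{sec:scheme} describes the scheme, Section \ref{sec:error} proves the upper bounds, and Section \ref{sec:lower} proves the lower bounds. An appendix treats the symbol of the L1 scheme. The positive constants $c$, $C$ and $\kappa$ may depend on $\al$, $\Omega$, $T$, $g$ and the parameters fixed in a statement. They do not depend on the mesh, on $\tau$, on the reduced space, or on $\beta$, $\tau'$ and $q$.

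\section{The Galerkin-L1-POD scheme}\label{sec:scheme}
We recall the three components of the scheme and the facts about them that will be used.

\subsection{Space discretization}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and complexify spaces when necessary. Let $X_h\subset H_0^1(\Omega)$ be any conforming finite element space. We also allow $h=0$, meaning $X_h=H_0^1(\Omega)$. For a finite-dimensional subspace $X\subset X_h$, let $P_X$ and $R_X$ be the $L^2$ and Ritz projections onto $X$. Define $A_X:X\to X$ by $(A_X\varphi,\chi)=(\nabla\varphi,\nabla\chi)$ for $\varphi,\chi\in X$. The operators $P_h$ and $A_h$ belong to $X_h$ in the same way. For $h=0$ they are the identity and the Dirichlet Laplacian $A=-\Delta$.

Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $A_h$ and $A_X$, listed together. Enclose $\Omega$ in a cube. The min--max principle then gives $\mu_1\ge c$ and, for all $\La>0$,
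\begin{equation}\label{eqn:weyl}
\mathcal N(\La):=\#\{j:\mu_j\le\La\}\le C\La^{d/2},\qquad \prod_{\mu_j\le\La}\frac{\mu_j}{8\La}\ge\exp(-C\La^{d/2}).
\end{equation}
The second bound follows from the first, because $\sum_{\mu_j\le\La}\log(\La/\mu_j)=\int_0^\La\mathcal N(s)s^{-1}ds$. We shall use the sector $\Sigma=\{w:|\arg w|\le2\pi/3\}\cup\{0\}$ and the inequality
\begin{equation}\label{eqn:sector}
|w+\mu|\ge(|w|+\mu)\cos(\tfrac12\arg w),\qquad\mu\ge0 .
\end{equation}
On $\Sigma$ the cosine is at least $1/2$.

\subsection{Time discretization}
With $t_n=n\tau$, the L1 approximation \cite{LX,SW} is
\[
\bar\partial_\tau^\al y^n=\frac1{\tau^\al\Gamma(2-\al)}\sum_{j=0}^{n-1}b_j(y^{n-j}-y^{n-j-1}),\qquad b_0=1,\quad b_j=(j+1)^{1-\al}-j^{1-\al}\ \ (j\ge1).
\]
For $\al=1$ it is the backward Euler method. Put
\[
\|y\|_{(0,T')}^2=\tau\sum_{0<t_n\le T'}\|y^n\|^2,\qquad \widehat y(z)=\tau\sum_{n\ge1}(1-\tau z)^{n-1}y^n .
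\]
If $y^0=0$, the transform of $\bar\partial_\tau^\al y$ is $K(z)\widehat y(z)$, where
\[
K(z)=K_{\al,\tau}(z)=\frac{1-\xi}{\tau^\al\Gamma(2-\al)}\sum_{j\ge0}b_j\xi^j,\qquad\xi=1-\tau z .
\]
We also allow $\tau=0$, meaning continuous time. Then sums are integrals, $\widehat y$ is the Laplace transform, $K(z)=z^\al$ and $N=1/\tau=\infty$, and $(1-\tau z)^n$ is read as $e^{-zt}$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:symbol}
The function $K$ extends analytically to $\mathbb C\setminus(-\infty,0]$ and has the following properties.
\begin{itemize}
\item[(i)] $K(\Sigma)\subset\Sigma$, and $|K(z)|\le16|z|^\al$ for $z\in\Sigma$ with $\tau|z|\le3$.
\item[(ii)] On $[0,\infty)$, $K$ is increasing and concave with $K(0)=0$. Moreover, $K(x)\ge xK'(x)\ge cx^\al$ for $\tau x\le1$.
\item[(iii)] If $x\ge0$ and $|1-\tau z|\le1-\tau x$ (for $\tau=0$: $\re z\ge x$), then $\re K(z)\ge K(x)$.
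\end{itemize}
\end{lemma}

Suppose that $\widehat y=\mathcal M(K(z))\widehat f$, where the operator-valued function $\mathcal M$ is analytic and bounded on $\re w\ge0$. The map $f\mapsto y$ is causal, and $1-s\ge e^{-2s}$ on $[0,1/2]$. Hence Parseval's identity on the circle $|1-\tau z|=1-\tau x$ and (iii) give
\begin{equation}\label{eqn:parseval}
\|y\|_{(0,T')}\le e^{2xT'}\sup_{\re w\ge K(x)}\|\mathcal M(w)\|\ \|f\|_{(0,T')},\qquad x\ge0,\quad\tau x\le\tfrac12 .
\end{equation}
For $x=0$ the exponential factor is absent and $T'=\infty$ is allowed. By (i), the supremum may be restricted to $|w|\le32\tau^{-\al}$.

\subsection{The reduced model}
The training run is
\begin{equation}\label{eqn:train}
\bar\partial_\tau^\al U^n+A_hU^n=g^nP_hp,\quad1\le n\le N=T/\tau,\qquad U^0=0,
\end{equation}
where $g^n$ is the mean of $g$ on $(t_{n-1},t_n)$. We always assume \eqref{eqn:supp}. For a finite-dimensional subspace $X\subset X_h$, set
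\[
\rho(X)=\|\nabla(U-R_XU)\|_{(0,T)} .
\]
Write the singular value decomposition of the snapshots as $U=\sum_j\sigma_ja_j\psi_j$. Here $\sigma_1\ge\sigma_2\ge\dots>0$, the functions $a_j$ of time are orthonormal on $(0,T)$, and the $\psi_j$ are orthonormal in $H_0^1(\Omega)$. The POD space $X_m=\operatorname{span}\{\psi_1,\dots,\psi_m\}$ minimizes $\rho(X)$ among spaces of dimension at most $m$. We have $m\le N$ and
\[
\rho_m^2:=\rho(X_m)^2=\sum_{j>m}\sigma_j^2 .
\]
The full and reduced solutions of a query start from zero and satisfy
\begin{equation}\label{eqn:query}
\bar\partial_{\tau'}^\beta V^n+A_hV^n=q^nP_hp,\qquad\bar\partial_{\tau'}^\beta V_X^n+A_XV_X^n=q^nP_Xp,\qquad n\ge1 .
\end{equation}
Norms and transforms of a query refer to its own step size. The transform of $V-V_X$ is $E(K_{\beta,\tau'}(z))\widehat q(z)$, where
\begin{equation}\label{eqn:E}
E(w)=(w+A_h)^{-1}P_hp-(w+A_X)^{-1}P_Xp .
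\end{equation}
This function is the same for all queries. By \eqref{eqn:sector}, $\|E(w)\|\le C/(1+|w|)$ on $\Sigma$.

The next two lemmas use standard arguments, namely maximal regularity (cf.\ \cite{JLiZ}) and piecewise approximation of the resolvent (for related decay estimates see \cite{GK}).

\begin{lemma}\label{lem:ritz}
Replace $q^np$ in \eqref{eqn:query} by any source $f^n\in L^2(\Omega)$. Then for $0<T'\le\infty$,
\[
\|V-V_X\|_{(0,T')}\le2\|V-R_XV\|_{(0,T')},\qquad\|A_hV\|_{(0,T')}\le\|f\|_{(0,T')} .
\]
In particular, the reduced solution $U_X$ of the training problem satisfies $\|U-U_X\|_{(0,T)}\le C\rho(X)$.
\end{lemma}
\begin{proof}
Let $w=K_{\beta,\tau'}(z)$. Galerkin orthogonality gives $R_X\widehat V-\widehat V_X=-w(w+A_X)^{-1}P_X(\widehat V-R_X\widehat V)$. Also $A_h\widehat V=A_h(w+A_h)^{-1}P_h\widehat f$. Both multipliers have norm at most one for $\re w\ge0$, so \eqref{eqn:parseval} applies. The last claim follows from Poincar\'e's inequality.
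\end{proof}

\begin{lemma}\label{lem:decay}
There holds $\rho_m\le Ce^{-c\sqrt m}$. Moreover, $\sigma_m\ge\rho_m^2$ when $\rho_m$ is sufficiently small.
\end{lemma}
\begin{proof}
For $k\ge1$, cover $\{\re w\ge0,\ |w|\le4^k\}$ by $Ck$ discs $|w-w_0|\le|w_0+\mu_1|/2$ with $\re w_0\ge0$. On such a disc, the Taylor expansion of $(w+A_h)^{-1}P_hp$ with $k$ terms has remainder
\[
(w_0-w)^k(w_0+A_h)^{-k}(w+A_h)^{-1}P_hp .
\]
Its $H_0^1$ norm is at most $C2^{-k}$ for $\re w\ge0$. For $\re w\ge0$ and $|w|\ge4^k$, we have $\|A_h^{1/2}(w+A_h)^{-1}\|\le2^{-k}$. The real and imaginary parts of the Taylor coefficients span a space $Y$ of dimension at most $Ck^2$. By \eqref{eqn:parseval}, $\rho(Y)\le C2^{-k}$, which proves the first claim.

If $\rho_m>0$ is small, choose $J\le C\log^2\rho_m$ with $\rho_J^2\le\rho_m^2/2$. Since $\rho_m^2\le J\sigma_m^2+\rho_J^2$, we get $\sigma_m^2\ge\rho_m^2/(2J)\ge\rho_m^4$.
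\end{proof}

\begin{remark}
The bounds below in terms of $\rho(X)$ hold for every subspace $X$. They therefore also cover the $H_0^1$ basis with fractional difference quotients of \cite{JZ}, for which $\rho(X)^2\le3T\sum_{j>m}\widetilde\la_j$ in the notation used there. For the $L^2$-POD basis, $\rho(X)^2$ is at most the sum of the neglected eigenvalues weighted by the squared $H_0^1$ norms of their modes \cite{Singler}.
\end{remark}

\section{Error analysis}\label{sec:error}
Throughout this section we assume
\begin{equation}\label{eqn:H}
\rho(X)\le e^{-\ell},\qquad1\le\ell\le c_0N .
\end{equation}
The constant $c_0>0$ is sufficiently small, depending on the same quantities as $c$ and $C$. By Lemma \ref{lem:decay} and $m\le N$, the choice $\ell=c\sqrt m$ is admissible for $X=X_m$ when $m$ is large.

We say that $g$ has an \emph{algebraic onset} if, for some $\gamma,t_g>0$,
\begin{equation}\label{eqn:onset}
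\Big|\int_0^tg(s)\,ds\Big|\ge ct^\gamma,\qquad0<t\le t_g .
\end{equation}
This holds if $g$ is continuous at $0$ with $g(0)\ne0$, and also if $g$ is analytic at $0$. It places no restriction on $g$ away from $t=0$.

\subsection{What the training run determines}
By Lemma \ref{lem:symbol}, there is $\eta\in(0,1/2)$, depending only on $\al$, with the following property. If $\tau x\le1/4$ and $W=K(2x)$, then $K$ maps each subset of $[x,2x]$ of measure at least $x/2$ onto a subset of $[W/2,W]$ of measure at least $\eta W$. We call a function $F$ \emph{$\ell$-small at scale $W$} if $\|F\|\le e^{-\ell}$ on a subset of $[W/2,W]$ of measure at least $\eta W$.

We need the two-constants theorem in the following form.

\begin{lemma}\label{lem:two}
Let $F$ be an analytic function with values in a Hilbert space, let $\|F\|\le1$, and let $y\ge0$.
\begin{itemize}
\item[(i)] Suppose that $F$ is defined on $\re\zeta>0$, and that $\|F\|\le e^{-y}$ on a subset of $(0,b]$ of measure at least $\eta' b$. Then, with $c>0$ depending only on $\eta'$,
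\[
\|F(\zeta)\|\le\exp\Big(-cy\,\frac{b\re\zeta}{(b+|\zeta|)^2}\Big).
\]
\item[(ii)] Suppose that $F$ is defined on $|w|<4W$ and is $y$-small at scale $W$. Then $\|F(w)\|\le e^{-c_*y}$ for $|w|\le W$, where $c_*\in(0,1)$ depends only on $\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), scale to $b=1$. Then $\|F\|\le e^{-y}$ on a compact set $S\subset[\eta'/2,1]$ of measure at least $\eta'/2$. The function
\[
G(\zeta)=\int_S\log\Big|\frac{\zeta+s}{\zeta-s}\Big|\,ds
\]
is continuous on the closed half-plane and harmonic off $S$. It vanishes on the imaginary axis and at infinity, and it is bounded by an absolute constant $C_1$. The maximum principle for subharmonic functions gives $\log\|F\|+yG/C_1\le0$. Now (i) follows from
\[
\log\Big|\frac{\zeta+s}{\zeta-s}\Big|=-\frac12\log\Big(1-\frac{4s\re\zeta}{|\zeta+s|^2}\Big)\ge\frac{2s\re\zeta}{|\zeta+s|^2}.
\]
Part (ii) follows from (i) by the substitution $\zeta=(4W+w)/(4W-w)$.
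\end{proof}

In this section we extend $g$ by zero beyond $T$. The next lemma says that every input excites sufficiently many real frequencies.

\begin{lemma}\label{lem:input}
For every $\vartheta>0$ there is $x_0$, independent of $\tau$, with the following property. If $x\ge x_0$ and $\tau x\le1/4$, then $|\widehat g|\ge\|g\|_{L^1}e^{-\vartheta x}$ on a subset of $[x,2x]$ of measure at least $x/2$. If \eqref{eqn:onset} holds, then also $|\widehat g|\ge cx^{-\gamma}$ on all of $[x,2x]$.
\end{lemma}
\begin{proof}
Normalize $\|g\|_{L^1}=1$. Then $|\widehat g|\le1$ on the disc $|1-\tau z|<1$. The map $\zeta=z/(1-\tau z/2)$ takes this disc onto $\re\zeta>0$. On $(0,2x]$ it satisfies $z\le\zeta\le4z/3$ and $\zeta'\ge1$. If the first claim fails at $x$, then Lemma \ref{lem:two}(i) with $b=3x$ and $y=\vartheta x$ gives
\begin{equation}\label{eqn:contra}
|\widehat g(s)|\le e^{-c_2\vartheta s},\qquad0<s\le x,
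\end{equation}
with an absolute constant $c_2$.

The Laplace transform $\mathcal Lg$ violates this inequality at some $s_1>0$. Otherwise $e^{c_2\vartheta z}\mathcal Lg(z)$, which has exponential type, would be bounded on the positive real axis and on the imaginary axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, it would be bounded on $\re z\ge0$. The Paley--Wiener theorem would then give $g=0$ on $(0,c_2\vartheta)$, contrary to \eqref{eqn:supp}. Now $\widehat g(s_1)\to\mathcal Lg(s_1)$ as $\tau\to0$, and the hypotheses imply $\tau\le1/(4x_0)$. So \eqref{eqn:contra} is impossible if $x_0$ is large.

For the second claim, let $G(t)=\int_0^tg$. We may assume that $G>0$ on $(0,t_g]$. For $s\in[x,2x]$, summation by parts gives $\widehat g(s)=s\tau\sum_n(1-\tau s)^{n-1}G(t_n)$. The terms with $1/s\le t_n\le2/s$ contribute at least $cs^{-\gamma}$. The other terms with $t_n\le t_g$ are nonnegative. Those with $t_n>t_g$ contribute at most $2e^{-st_g}$ in modulus.
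\end{proof}

Put $W_\ell=K(2\ell/T)$. By Lemma \ref{lem:symbol}, $c\ell^\al\le W_\ell\le C\ell^\al$.

\begin{lemma}\label{lem:small}
Fix $\ep\in(0,1)$ and $M\ge1$, and let $\ell$ be sufficiently large.
\begin{itemize}
\item[(i)] $E$ is $(1-\ep)\ell$-small at every scale $W\in[W_\ell,MW_\ell]$.
\item[(ii)] If \eqref{eqn:onset} holds, then $E$ is $\ell/2$-small at every scale $W\in[W_\ell,W^*]$. Here $W^*=\min(e^{c_1\ell},c_1\tau^{-\al})\ge W_\ell$, with a constant $c_1\in(0,1/4]$.
\end{itemize}
\end{lemma}
\begin{proof}
Continue the training run and its reduced version beyond $T$, and let $e=U-U_X$. Then $\|e\|_{(0,T)}\le Ce^{-\ell}$ by Lemma \ref{lem:ritz}, and $\|e\|_{(0,\infty)}\le C$ by \eqref{eqn:parseval}. Split the transform of $e$ at $T$ and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eqn:laplace}
|\widehat g(s)|\,\|E(K(s))\|=\|\widehat e(s)\|\le\|e\|_{(0,T)}+e^{-sT}\|e\|_{(0,\infty)},\qquad s\ge1,\quad\tau s\le1 .
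\end{equation}
For $s\ge\ell/T$, the right-hand side is at most $Ce^{-\ell}$.

Every scale in (i) has the form $K(2x)$ with $\ell/T\le x\le C_M\ell/T$, and $\tau x\le1/4$ if $c_0$ is small. Apply Lemma \ref{lem:input} with $\vartheta=\ep T/(2C_M)$. Then $\|E(K(s))\|\le Ce^{-(1-\ep/2)\ell}$ on half of $[x,2x]$, and (i) follows from the choice of $\eta$.

Under \eqref{eqn:onset}, we get $\|E(K(s))\|\le Ce^{-3\ell/4}$ on $[x,2x]$ whenever $\ell/T\le x\le\min(e^{\ell/(4\gamma)},1/(4\tau))$. This proves (ii).
\end{proof}

\subsection{Propagation to other frequencies}
The discreteness of the spectrum enters in the next lemma. The poles of $E$ depend on $X$, but we use only the bound \eqref{eqn:weyl}, which does not. No separation of the eigenvalues is needed.

\begin{lemma}\label{lem:prop}
Let $w\in\Sigma$, $W\ge1$ and $y\ge0$.
\begin{itemize}
\item[(i)] If $E$ is $y$-small at the scales $W,4W,\dots,4^{k-1}W$, and $|w|\le W$, then
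\[
\|E(w)\|\le2\exp\big(C(4^kW)^{d/2}-y+(1-c_*)^ky\big).
\]
\item[(ii)] If $E$ is $y$-small at a scale $W\le e^{y/2}$, $|w|\le W$ and $1\le\La\le W$, then
\[
\|E(w)\|\le C\exp\big(C\La^{d/2}-cy\sqrt{(\La+|w|)/W}\big).
\]
\item[(iii)] If $E$ is $y$-small at a scale $W\le e^{y/2}$, and $|w|\ge W$, then
\[
\|E(w)\|\le C|w|^{-1}\exp\big(-cy\sqrt{W/|w|}\big)\le C/(y^2W).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $\La=4^kW$ and
\[
\Pi(w)=\prod_{\mu_j\le2\La}\frac{w+\mu_j}{3\La},\qquad F=\tfrac12\Pi E .
\]
On $|w|\le\La$ we have $|\Pi|\le1$, and $|\Pi(w)/(w+\mu_j)|\le1/\La$ for every $j$. By the spectral theorem, $F$ is analytic there and $\|F\|\le1$. Define $y_i\ge0$ by
\[
e^{-y+y_i}=\max\Big(e^{-y},\ \sup_{|w|\le4^iW}\|F(w)\|\Big),\qquad0\le i\le k .
\]
Then $y_k\le y$. The function $e^{y-y_{i+1}}F$ is bounded by one on $|w|\le4^{i+1}W$ and is $y_{i+1}$-small at scale $4^iW$. So Lemma \ref{lem:two}(ii) gives $y_i\le(1-c_*)y_{i+1}$, and hence $y_0\le(1-c_*)^ky$. Finally, $|\Pi|\ge\exp(-C\La^{d/2})$ on $\Sigma$, by \eqref{eqn:weyl} and \eqref{eqn:sector}.

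(ii) Substitute $w=\La(v^2-1)$, where $v=\zeta+\frac14$ and $\re\zeta\ge0$. As a function of $\zeta$, $E$ has only simple poles. They lie among the positive numbers $\zeta_j=(1-\mu_j/\La)^{1/2}-\frac14$ with $\mu_j<15\La/16$, and possibly at $0$. Hence
\[
F(\zeta)=\tfrac14\La\zeta B(\zeta)E(w),\qquad B(\zeta)=\prod_j\frac{\zeta-\zeta_j}{\zeta+\zeta_j},
\]
is analytic on the closed half-plane. For $\mu\ge\La$, \eqref{eqn:sector} gives $|w+\mu|\ge\La|v|\re v$, and for $0\le\mu<\La$ we have $|w+\mu|\ge\La(|v|^2-1)$. So $F$ is bounded. On the imaginary axis, $|w+\mu|\ge|\operatorname{Im}w|=\La|\zeta|/2$, and therefore $\|F\|\le1$. The maximum principle gives $\|F\|\le1$ on the half-plane.

Let $b=(2W/\La)^{1/2}$. The set on which $E$ is small corresponds to a subset of $(0,b]$ of measure at least $\eta b/4$. On it, $\|F\|\le We^{-y}\le e^{-y/2}$. Now let $w\in\Sigma$ with $|w|\le W$, and put $s=(1+|w|/\La)^{1/2}\le b$. By \eqref{eqn:sector}, $\re v\ge|v|/2\ge s/\sqrt8$. Thus $s/10\le\re\zeta\le|\zeta|\le s$, and Lemma \ref{lem:two}(i) gives $\|F(\zeta)\|\le e^{-cys/b}$. Moreover,
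\[
\Big|\frac{\zeta-\zeta_j}{\zeta+\zeta_j}\Big|=\frac{|w+\mu_j|}{\La\,|\zeta+\zeta_j+\frac12|\,|\zeta+\zeta_j|}\ge\frac{|w|+\mu_j}{8(|w|+\La)}\ge\frac{\mu_j}{8\La}.
\]
By \eqref{eqn:weyl}, $|B(\zeta)|\ge\exp(-C\La^{d/2})$, and (ii) follows.

(iii) Fix $w_0\in\Sigma$ with $|w_0|\ge W$. Substitute $w=|w_0|/v^2$, again with $v=\zeta+\frac14$ and $\re\zeta>0$. By \eqref{eqn:sector}, $\|wE(w)\|\le2|v|/\re v\le8|v|$. So $F=wE(w)/(8v)$ is analytic and bounded by one. Let $b=(2|w_0|/W)^{1/2}$. Then $\|F\|\le We^{-y}\le e^{-y/2}$ on a subset of $(0,b]$ of measure at least $\eta b/3$. At $w=w_0$ we have $|v|=1$ and $\frac14\le\re\zeta\le|\zeta|\le1$. Lemma \ref{lem:two}(i) gives the first inequality. The second holds because $s^2e^{-cs}$ is bounded for $s\ge0$.
\end{proof}

We can now bound $E$ on the whole range of frequencies up to a multiple of $W_\ell$. Define
\begin{equation}\label{eqn:Theta}
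\Theta(\ell)=e^{-(1-\ep)\ell}\ \text{ if }\al d<2,\qquad\Theta(\ell)=\exp(-\kappa\ell^\theta)\ \text{ if }\al d\ge2 .
\end{equation}

\begin{lemma}\label{lem:low}
Fix $\ep\in(0,1)$ and $M\ge1$. There are $C,\kappa>0$ such that $\|E(w)\|\le C\Theta(\ell)$ for all $w\in\Sigma$ with $|w|\le MW_\ell$.
\end{lemma}
\begin{proof}
Since $E$ is bounded on $\Sigma$, we may assume that $\ell$ is large. Put $W=MW_\ell$.

Let $\al d<2$, and fix $k$ with $(1-c_*)^k\le\ep/3$. Lemma \ref{lem:small}(i), with $\ep/3$ and $4^kM$ in place of $\ep$ and $M$, shows that Lemma \ref{lem:prop}(i) applies with $y=(1-\ep/3)\ell$. The claim follows because $(4^kW)^{d/2}=O(\ell^{\al d/2})=o(\ell)$.

Let $\al d\ge2$. Then $d\ge2$ and $(2-\al)/(d-1)\le\al$. For a small constant $c_3$, the number $\La=c_3\ell^{(2-\al)/(d-1)}$ therefore lies in $[1,W]$ when $\ell$ is large. Lemma \ref{lem:prop}(ii) with $y=\ell/2$ gives
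\[
\|E(w)\|\le C\exp\big((Cc_3^{d/2}-cc_3^{1/2})\ell^\theta\big).
\]
The coefficient of $\ell^\theta$ is negative if $c_3$ is small enough.
\end{proof}

\subsection{Error estimates for new data}
For $a>0$, consider inputs of the form
\[
q(t)=\int_{\mathbb R}e^{i\omega t}\,d\nu(\omega),\qquad\|q\|_a:=\int_{\mathbb R}e^{a|\omega|}\,d|\nu|(\omega)<\infty .
\]
Constants and Gaussians have this form. For small $a$, so does any real analytic periodic function, such as the input $e^{\cos t}$ used in \cite[Section 4.3]{JZ}. Our main result follows, and the choice $\ell=|\log\rho_m|$ turns it into \eqref{eqn:intro}.

\begin{theorem}\label{thm:main}
Let $g\in L^2(0,T)$ satisfy \eqref{eqn:supp}, and fix $a,t_*>0$ and $\ep\in(0,1)$. There are $C,\kappa,c_0>0$ such that, under \eqref{eqn:H}, every query with $0<\beta\le\al$, $\tau'\ge0$ and $q^n=q(n\tau')$ satisfies
\[
\sup_{n\tau'\ge t_*}\|V^n-V_X^n\|\le C\,\Theta(\ell)\,\|q\|_a .
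\]
\end{theorem}
\begin{proof}
We use a contour representation, as in \cite{JLZ}. Write $t=n\tau'$ and $K_\beta=K_{\beta,\tau'}$. First let $q(t)=e^{i\omega t}$. Then $\widehat q(z)=1/(z-z_\omega)$, where $z_\omega=(1-e^{-i\omega\tau'})/\tau'$, and $z_\omega=i\omega$ if $\tau'=0$. Note that $\re z_\omega\ge0$, $|z_\omega|\le\min(|\omega|,2/\tau')$ and $|1-\tau'z_\omega|=1$. Up to sign, $V^n-V_X^n$ is the residue at $z=1/\tau'$ of
\[
(1-\tau'z)^{-n}\,\frac{E(K_\beta(z))}{z-z_\omega}.
\]
Choose $r\in\{1/(2t),1/(8t)\}$ with $|z_\omega|\notin(r/2,2r)$. Let $\mathcal C$ be the boundary of $\{z\in\Sigma:r\le|z|\le3/\tau'\}$. On $\mathcal C$ we have $|z-z_\omega|\ge|z|/3$. On the inner arc, $|1-\tau'z|^{-n}\le2$. On the rays, $|1-\tau'z|\ge1+\tau'|z|/2$, and on the outer arc, $|1-\tau'z|\ge2$. So $|1-\tau'z|^{-n}\le3e^{-t|z|/5}$ on $\mathcal C$, and the residue theorem gives
\begin{equation}\label{eqn:contour}
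\|V^n-V_X^n\|\le\|E(K_\beta(z_\omega))\|+C\int_{\mathcal C}e^{-t|z|/5}\|E(K_\beta(z))\|\frac{|dz|}{|z|}.
\end{equation}
For $\tau'=0$, the same bound follows by deforming the Laplace inversion contour. The integral of $e^{-t|z|/10}|dz|/|z|$ over $\mathcal C$ is bounded by an absolute constant. In particular, the right-hand side of \eqref{eqn:contour} is at most $C$ for every $\omega$.

Put $R=\ell\max(1,1/a,10/t_*)$. Since $\beta\le\al$, Lemma \ref{lem:symbol}(i) gives $|K_\beta(z)|\le16R^\al\le MW_\ell$ for all $z\in\Sigma$ with $|z|\le\min(R,3/\tau')$. Here $M$ does not depend on $\ell$. For these $z$, Lemma \ref{lem:low} applies. For $t\ge t_*$, the part of $\mathcal C$ with $|z|>R$ contributes at most $Ce^{-tR/10}\le Ce^{-\ell}$. Hence the error is at most $C\Theta(\ell)$ when $|\omega|\le R$.

Finally, integrate with respect to $\nu$. The frequencies $|\omega|>R$ have total mass at most $e^{-aR}\|q\|_a\le e^{-\ell}\|q\|_a$.
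\end{proof}

Next we allow rough inputs and all orders. Define the worst-case error
\[
\E(X)=\sup\big\{\|V-V_X\|_{(0,\infty)}:\ 0<\beta\le1,\ \tau'\ge0,\ \|q\|_{(0,\infty)}\le1\big\}.
\]
Then
\begin{equation}\label{eqn:Hinf}
\E(X)=\sup_{\re w\ge0}\|E(w)\| .
\end{equation}
Indeed, \eqref{eqn:parseval} gives one inequality. For $\beta=1$ and $\tau'=0$, equality follows from Plancherel's theorem and the maximum principle. The same quantity bounds the error for any time derivative whose symbol has nonnegative real part, such as a multi-term or distributed-order derivative.

\begin{theorem}\label{thm:all}
Assume \eqref{eqn:supp} and \eqref{eqn:H}.
\begin{itemize}
\item[(i)] For every training input, $\E(X)\le C\ell^{-2-\al}$. In particular, $\E(X_m)\le Cm^{-1-\al/2}$.
\item[(ii)] If $g$ has an algebraic onset, then $\E(X)\le C(\exp(-\kappa\ell^\theta)+\tau^\al\ell^{-2})$. In particular,
\[
\E(X_m)\le C\big(\exp(-cm^{\theta/2})+\tau^\al/m\big).
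\]
\item[(iii)] If $g$ has an algebraic onset and $T'<\infty$ is fixed, then every query with $\beta=\al$ and $\tau'=\tau$ satisfies
\[
\|V-V_X\|_{(0,T')}\le Ce^{-\kappa\ell}\|q\|_{(0,T')},
\]
whatever the value of $\al d$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\ell$ is large. The statements about $X_m$ follow with $\ell=c\sqrt m$.

For (i), use Lemma \ref{lem:low} when $|w|\le W_\ell$. When $|w|\ge W_\ell$, use Lemma \ref{lem:prop}(iii) with $W=W_\ell$ and $y=\ell/2$.

For (ii), let $W^*$ be as in Lemma \ref{lem:small}(ii). When $W_\ell\le|w|\le W^*$, Lemma \ref{lem:prop}(iii) with $W=|w|$ gives $\|E(w)\|\le Ce^{-c\ell}$. Together with Lemma \ref{lem:low}, this yields
\begin{equation}\label{eqn:mid}
\|E(w)\|\le C\exp(-\kappa\ell^\theta),\qquad w\in\Sigma,\quad|w|\le W^* .
\end{equation}
When $|w|\ge W^*$, Lemma \ref{lem:prop}(iii) with $W=W^*$ gives the bound $C/(\ell^2W^*)$. This proves (ii).

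For (iii), apply \eqref{eqn:parseval} with $x=\vartheta\ell$, where $\vartheta\in(0,1)$ is small. Only frequencies with $c(\vartheta\ell)^\al\le|w|\le32\tau^{-\al}$ occur. If $|w|\le W_\ell$, Lemma \ref{lem:prop}(ii) with $\La=1$ gives $\|E(w)\|\le C\exp(-c\vartheta^{\al/2}\ell)$. If $|w|\ge W_\ell$, apply Lemma \ref{lem:prop}(iii) with $W=\min(|w|,W^*)$. Either $W\ge c|w|$ or $|w|\ge e^{c_1\ell}$, and in both cases $\|E(w)\|\le Ce^{-c\ell}$. The error is thus at most
\[
C\exp\big((2\vartheta T'-c\vartheta^{\al/2})\ell\big)\|q\|_{(0,T')},
\]
and the coefficient of $\ell$ is negative for small $\vartheta$.
\end{proof}

As an application, consider the control problem
\begin{equation}\label{eqn:control}
\min_{q\in\mathcal Q}\ \|V-u_d\|_{(0,T')}^2+\gamma_0\|q\|_{(0,T')}^2 .
\end{equation}
Here $\gamma_0>0$ and $T'<\infty$ are fixed, $\mathcal Q$ is nonempty, closed and convex, and $V$ solves \eqref{eqn:query} with $\beta=\al$ and $\tau'=\tau$. The next estimate requires no snapshots of the optimal state or of an adjoint state.

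\begin{corollary}\label{cor:control}
Let $\bar q$ solve \eqref{eqn:control}, and let $\bar q_m$ solve it with $V_{X_m}$ in place of $V$. Then
\[
\|\bar q-\bar q_m\|_{(0,T')}\le Cm^{-1-\al/2}\big(\|\bar q\|_{(0,T')}+\|u_d\|_{(0,T')}\big).
\]
If $g$ has an algebraic onset, then $m^{-1-\al/2}$ may be replaced by $e^{-c\sqrt m}$.
\end{corollary}
\begin{proof}
Let $S$ and $S_m$ be the maps $q\mapsto V$ and $q\mapsto V_{X_m}$, which are uniformly bounded. Adding the two variational inequalities gives
\[
\gamma_0\|\bar q-\bar q_m\|\le\|S^*(S\bar q-u_d)-S_m^*(S_m\bar q-u_d)\|\le C\|S-S_m\|(\|\bar q\|+\|u_d\|).
\]
Now use Theorem \ref{thm:all}(i) and (iii).
\end{proof}

Finitely many profiles are handled by linearity, with one training run for each. If the profile is changed without new snapshots, an additional assumption is necessary. Indeed, the snapshots contain at most one direction from each eigenspace of $A_h$, and none from an eigenspace orthogonal to $p$.

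\begin{theorem}\label{thm:profile}
Assume \eqref{eqn:onset} and \eqref{eqn:H}, and fix $s>0$. Let $\La\ge2$. Suppose that each eigenvalue $\la\le\La$ of $A_h$ is simple, lies at distance at least $\La^{-s}$ from the others, and has a normalized eigenfunction $\varphi$ with $|(p,\varphi)|\ge\La^{-s}$. There is $c_4>0$ such that, if
\[
\La^{d/2}\log\La\le c_4\ell^\theta\quad\text{and}\quad\La\le c_4\tau^{-\al},
\]
then for every $\beta\in(0,1]$, every $\tau'\ge0$ and every source $f$ in place of $qp$,
\[
\|V-V_X\|_{(0,\infty)}\le C\La^{-1}\|f\|_{(0,\infty)} .
\]
\end{theorem}
\begin{proof}
If $c_4$ is small, then $\ell$ is large and $\La\le W^*$. For $w\ge0$, Galerkin orthogonality gives $w\|E(w)\|^2+\|\nabla E(w)\|^2=(p,E(w))$. By \eqref{eqn:mid}, the function $\Phi(w)=(I-R_X)(w+A_h)^{-1}P_hp$ therefore satisfies
\[
\|\nabla\Phi(w)\|^2\le\|\nabla E(w)\|^2\le C\exp(-\kappa\ell^\theta),\qquad0\le w\le\La .
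\]
Let $\Pi(w)$ be the product of the factors $(w+\la)/(12\La)$ over the eigenvalues $\la\le8\La$ of $A_h$. On $|w|\le4\La$ we have $|\Pi|\le1$, and $\sqrt\la\,|\Pi(w)/(w+\la)|\le1$ for every eigenvalue $\la$. So $\Pi\Phi$ is analytic there and bounded by one in $H_0^1(\Omega)$. By Lemma \ref{lem:two}(ii), its norm is at most $C\exp(-c\ell^\theta)$ on $|w|\le\La$.

For an eigenvalue $\la\le\La$, the value of $\Pi\Phi$ at $w=-\la$ is $\Pi'(-\la)(p,\varphi)(I-R_X)\varphi$. By \eqref{eqn:weyl} and the hypotheses, the scalar factor has modulus at least $\exp(-C\La^{d/2}\log\La)$. For small $c_4$ we conclude that $\|\nabla(I-R_X)\varphi\|\le C\La^{-2}$.

There are at most $C\La^{3/2}$ such eigenfunctions. Splitting $\chi$ spectrally at $\La$ thus gives $\|\nabla(I-R_X)\chi\|\le C\La^{-1/2}\|A_h\chi\|$. The Aubin--Nitsche argument yields $\|(I-R_X)\chi\|\le C\La^{-1}\|A_h\chi\|$, and Lemma \ref{lem:ritz} completes the proof.
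\end{proof}

\section{Sharpness of the estimates}\label{sec:lower}
We now prove lower bounds for the POD space itself. They are stated for $h=\tau=0$, a case that is included in all the results above. Take
\begin{equation}\label{eqn:box}
\Omega=\prod_{i=1}^d(0,i^{-1/4}\pi),\qquad p=\frac{x_1\cdots x_d}{\|x_1\cdots x_d\|},\qquad X=X_m .
\end{equation}
The quantity $E(0)=(I-R_X)A^{-1}p$ is the error in the steady state. For the query $q=1$, $\tau'=0$, it is the limit of $V(t)-V_X(t)$ as $t\to\infty$. So $\|E(0)\|$ is a lower bound both for the supremum in Theorem \ref{thm:main} and for $\E(X)$.

\begin{theorem}\label{thm:lower}
In the setting \eqref{eqn:box}, let $g$ satisfy \eqref{eqn:supp}. Then $\rho_m>0$ for all $m$. With $\ell=|\log\rho_m|$, the following statements hold for all sufficiently large $m$.
\begin{itemize}
\item[(i)] If $\al d>2$, then $\|E(0)\|\ge\exp(-C\ell^\theta\log\ell)$.
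\item[(ii)] Let $\al d=2$ and $\kappa>0$. If $T$ is sufficiently small, depending only on $\kappa$, then $\|E(0)\|\ge\rho_m^\kappa$.
\item[(iii)] If $d=1$ and $g(t)=t^{-3/2}e^{-1/t}$, then $\E(X_m)\ge\ell^{-C}$.
\item[(iv)] If $g$ has an algebraic onset, then $c\sqrt m\le\ell\le C\sqrt m$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) show that the three cases of \eqref{eqn:intro} are distinct. Part (iii) shows that the onset condition cannot be dropped from Theorem \ref{thm:all}(ii). For the heat equation with $d=3$ and $g=1$, parts (i) and (iv) and Theorem \ref{thm:all}(ii) give
\[
\exp(-Cm^{3/8}\log m)\le\E(X_m)\le C\exp(-cm^{3/8}).
\]
Training with an order $\al\le2/3$ gives $\E(X_m)\le Ce^{-c\sqrt m}$ instead, and this bound includes the queries for the heat equation.

\subsection{Auxiliary results}
The eigenvalues of $A$ are $\la=\sum_{i=1}^d\sqrt i\,k_i^2$ with $k\in\mathbb N^d$. They have three properties.
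\begin{itemize}
\item[(a)] They are simple, and $|\la-\la'|\ge(\la+\la')^{-3}$ for $\la\ne\la'$.
\item[(b)] The normalized eigenfunctions $\varphi_\la$ satisfy $|(p,\varphi_\la)|=c/(k_1\cdots k_d)\ge c\la^{-d/2}$.
\item[(c)] There is an absolute constant $H$ such that each interval $[jH,(j+1)H)$, $j\ge1$, contains at least $j^{d-1}$ of the numbers $\sqrt\la$.
\end{itemize}
For (a), note that $1,\sqrt2,\sqrt3$ are linearly independent over $\mathbb Q$. Thus $\la-\la'$ is a nonzero algebraic integer of degree at most four, and its conjugates have modulus at most $\la+\la'$. Property (b) is a direct computation. For (c), take a point $x\in(0,\infty)^d$ with $jH\le(\sum_i\sqrt i\,x_i^2)^{1/2}<(j+\frac12)H$ and round its coordinates up. If $H$ is large, this gives an index $k$ with $\sqrt\la\in[jH,(j+1)H)$. The set of such points $x$ has volume at least $cH^dj^{d-1}$.

For $\chi\in L^2(\Omega)$, put $\phi(w)=((w+A)^{-1}p,\chi)$. The transform of $(U,\chi)$ is $\phi(z^\al)\widehat g(z)$. By (b), we can prescribe any finite sum $\phi(w)=\sum_\la r_\la/(w+\la)$ with real $r_\la$, by taking
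\begin{equation}\label{eqn:chi}
\chi=\sum_\la\frac{r_\la}{(p,\varphi_\la)}\,\varphi_\la .
\end{equation}
A function $\chi$ that is almost orthogonal to the snapshots is almost orthogonal to the POD space. This gives the following lemma.

\begin{lemma}\label{lem:dual}
For $w\ge0$ and large $m$, we have $\|\chi\|\,\|E(w)\|\ge|\phi(w)|-Ce^{2\ell}\|(U,\chi)\|_{(0,T)}$.
\end{lemma}
\begin{proof}
Since $\psi_j=\sigma_j^{-1}\int_0^Ta_jU\,dt$, every $v\in X_m$ satisfies $|(v,\chi)|\le\sigma_m^{-1}\|\nabla v\|\,\|(U,\chi)\|_{(0,T)}$. Take $v=(w+A_X)^{-1}P_Xp$, for which $\|\nabla v\|\le C$ and $(E(w),\chi)=\phi(w)-(v,\chi)$. By Lemma \ref{lem:decay}, $\sigma_m\ge e^{-2\ell}$.
\end{proof}

The next lemma controls the residues $r_\la$ in our examples.

\begin{lemma}\label{lem:product}
Let $D\ge1$, $Q\ge2$ and $1\le Q_0\le Q$ be integers. Let $\mathcal S$ consist of $D$ points from each interval $[i,i+1)$, $Q_0\le i\le Q$, with mutual distances at least $Q^{-8}$. Then for $y\in\mathcal S$, with an absolute constant $C$,
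\[
\sum_{x\in\mathcal S\setminus\{y\}}\log|1-y^2/x^2|\ge-2DQ_0\log(eQ/Q_0)-CD\log Q .
\]
\end{lemma}
\begin{proof}
Let $y\in[j,j+1)$ and $x\in[i,i+1)$. There are at most $3D$ points $x$ with $|i-j|\le1$, and for each of them $|1-y^2/x^2|\ge|x-y|/x\ge Q^{-8}/(Q+1)$. If $|i-j|\ge2$, then
\[
\Big|1-\frac{y^2}{x^2}\Big|\ge\frac{(|i-j|-1)(i+j)}{(i+1)^2}=\Big|1-\frac{j^2}{i^2}\Big|\Big(1-\frac1{|i-j|}\Big)\frac{i^2}{(i+1)^2}.
\]
The product over $i$ of the last two factors is at least $Q^{-2}(Q+1)^{-2}$, by telescoping. For the first factor, use
\[
\prod_{1\le i\le Q,\ i\ne j}\Big|1-\frac{j^2}{i^2}\Big|=\frac{(Q-j)!\,(Q+j)!}{2(Q!)^2}\ge\frac12 .
\]
From this product we must remove the factors with $|i-j|=1$ and those with $i<Q_0$. The former are at most $3$ each. The latter contribute at most $\prod_{i\le Q_0}(Q/i)^2\le(eQ/Q_0)^{2Q_0}$. Since each $i$ occurs $D$ times, the claim follows.
\end{proof}

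\subsection{Proof of Theorem \ref{thm:lower}}
If $\rho_m=0$, then \eqref{eqn:H} holds for every $\ell$, and Theorem \ref{thm:all}(i) gives $E\equiv0$. This is impossible, since $E$ has infinitely many poles by (b). So $\rho_m>0$, and $\ell\to\infty$ as $m\to\infty$.

\medskip\noindent\emph{Parts (i) and (ii).} Put
\[
x=\ell/T,\qquad Q=\lfloor x^{\al/2}/H\rfloor-1,\qquad D=\lceil16\ell/Q\rceil,\qquad Q_0=\lceil D^{1/(d-1)}\rceil,\qquad\delta=Q_0/Q .
\]
For large $\ell$ we have $16\ell\le DQ\le17\ell$. Up to absolute constant factors, $D$ equals $\ell^{1-\al/2}T^{\al/2}$, and $\delta$ equals $\ell^{\theta-1}T^{\al d/(2d-2)}$. Thus $\delta\le1/2$ for large $m$ in case (i), and also in case (ii) if $T$ is small.

By (c), for each $Q_0\le j\le Q$ we can select $D$ eigenvalues with $\sqrt\la/H\in[j,j+1)$. We have then selected at least $DQ/2\ge8\ell$ eigenvalues, all smaller than $x^\al$. Define $\chi$ by \eqref{eqn:chi} so that
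\[
\phi(w)=\prod_{\la\text{ selected}}\frac\la{w+\la},\qquad\text{that is,}\qquad r_\la=\la\prod_{\la'\ne\la}\Big(1-\frac\la{\la'}\Big)^{-1}.
\]
Then $\phi(0)=1$, and $|\phi(w)|\le2^{-8\ell}\le e^{-5\ell}$ for $\re w\ge x^\al$. By \eqref{eqn:parseval}, $\|(U,\chi)\|_{(0,T)}\le Ce^{-3\ell}$. Lemma \ref{lem:dual} therefore gives $\|E(0)\|\ge1/(2\|\chi\|)$ for large $m$.

By (a), the selected points $\sqrt\la/H$ have mutual distances at least $cQ^{-7}\ge Q^{-8}$. Lemma \ref{lem:product} and (b) give
\[
\log\|\chi\|\le2DQ_0\log(eQ/Q_0)+CD\log Q\le34\,\ell\,\delta\log(e/\delta)+o(\ell^\theta).
\]
In case (i), this is $O(\ell^\theta\log\ell)$. In case (ii), $\theta=1$ and $\delta$ is comparable to $T^{1/(d-1)}$. If $T$ is small, the right-hand side is then at most $\kappa\ell/2$ for large $m$.

\medskip\noindent\emph{Part (iii).} Let $J=\lceil3\ell\rceil$ and $k_i=\lfloor4J^2/i\rfloor$ for $1\le i\le J$. The numbers $k_i^2\ge16J^2$ are eigenvalues, and $x_i=4J^2/k_i$ lies in $[i,i+\frac14]$. Choose
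\[
\phi(w)=\frac1w\prod_{i=1}^J\frac w{w+k_i^2}.
\]
Its residues are $\prod_{i\ne j}(1-x_j^2/x_i^2)^{-1}$. Lemma \ref{lem:product} with $D=Q_0=1$ and $Q=J$, together with (b), gives $\|\chi\|\le J^C$. Also $\phi(16J^4)\ge(16J^4)^{-1}\prod_i(1+i^{-2})^{-1}\ge cJ^{-4}$.

Continue $g$ beyond $T$ by the same formula, which does not change $U$ on $(0,T)$. Then $\widehat g(z)=\sqrt\pi\,e^{-2\sqrt z}$, so $|\widehat g(z)|\le\sqrt\pi\,e^{-\sqrt{2|z|}}$ on the line $\re z=1$. On this line $|\phi(z^\al)|\le1$, and $|\phi(z^\al)|\le16^{-J}$ if $|z|\le J^2$. Plancherel's theorem gives $\|(U,\chi)\|_{(0,T)}\le Ce^{-J}\le Ce^{-3\ell}$. Lemma \ref{lem:dual} at $w=16J^4$ and \eqref{eqn:Hinf} prove (iii).

\medskip\noindent\emph{Part (iv).} The lower bound for $\ell$ is Lemma \ref{lem:decay}. For the upper bound, let $k$ be a large integer. By (c), there are eigenvalues $\nu_i$ with $k+2i/k\le\log\nu_i\le k+(2i+1)/k$ for $1\le i\le k^2$. Let $\chi$ lie in the span of their eigenfunctions, so that $\phi(w)=\sum_ir_i/(w+\nu_i)$.

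The argument for \eqref{eqn:laplace} also applies to $(U,\chi)$ and $\phi$. Use it at $s=\nu_j^{1/\al}\in[e^k,e^{4k/\al}]$, together with Lemma \ref{lem:input}. This gives
\[
|\phi(\nu_j)|\le e^{Ck}\big(\|(U,\chi)\|_{(0,T)}+\exp(-Te^k)\|\chi\|\big).
\]
The inverse of the Cauchy matrix $(1/(\nu_i+\nu_j))$ has the entries $4\nu_i\nu_j\pi_i\pi_j/(\nu_i+\nu_j)$, where
\[
\pi_i=\prod_{n\ne i}\frac{\nu_i+\nu_n}{\nu_i-\nu_n},\qquad|\pi_i|\le\prod_{n\ge1}\coth^2\frac n{2k}\le e^{Ck}.
\]
With (b), we obtain $\|\chi\|\le e^{Ck}\max_j|\phi(\nu_j)|$. For large $k$, the term containing $\exp(-Te^k)$ can be absorbed. Hence
\[
\|(U,\chi)\|_{(0,T)}\ge e^{-Ck}\|\chi\|\ge ce^{-Ck}\|\chi\|_{H^{-1}(\Omega)}
\]
on a space of dimension $k^2$. The $\sigma_j$ are the singular values of the map $\chi\mapsto(U,\chi)$ from $H^{-1}(\Omega)$ to $L^2(0,T)$. So $\sigma_{k^2}\ge ce^{-Ck}$, and $\rho_m\ge\sigma_{m+1}\ge e^{-C\sqrt m}$ for large $m$. \qed

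\section{Concluding remarks}
A POD basis from a single run of \eqref{eqn:fde} gives a convergent reduced model for all inputs, all orders and all times. The product $\al d$ decides how much accuracy is lost in the long term, and the onset of the training input decides how much is lost at high frequencies. The proofs of the upper bounds use only self-adjointness, coercivity and \eqref{eqn:weyl}. They therefore apply unchanged to symmetric, uniformly elliptic operators with bounded measurable coefficients.

The results are asymptotic. We have not optimized the constants or tested their size numerically. A factor $\log\ell$ separates the exponents in the upper and lower bounds for $\al d>2$. We do not claim that the algebraic rates in Theorems \ref{thm:all}(i) and \ref{thm:profile} are optimal, or that $\ep$ is needed in \eqref{eqn:intro}. Nonlinear equations and changes of the elliptic operator remain open.

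\appendix
\section{The symbol of the L1 scheme}
We prove Lemma \ref{lem:symbol}. If $\tau=0$ or $\al=1$, then $K(z)=z^\al$. The claims are then elementary; for (iii) with $\tau=0$, use $\cos\al\varphi\ge(\cos\varphi)^\al$ for $|\varphi|\le\pi/2$.

Let $\tau>0$ and $\al<1$. From $b_j=(1-\al)\int_j^{j+1}t^{-\al}dt$ and $\Gamma(\al)t^{-\al}=\int_0^\infty e^{-st}s^{\al-1}ds$, we obtain
\[
\frac{b_j}{\tau^\al\Gamma(2-\al)}=\frac{\sin\pi\al}{\pi\tau^\al}\int_0^\infty e^{-js}(1-e^{-s})s^{\al-2}\,ds=\int_0^\infty\Big(\frac r{r+\tau}\Big)^j\,d\mathfrak m(r).
\]
The positive measure $\mathfrak m$ arises from the substitution $s=\log(1+\tau/r)$. Its total mass is at most $2\tau^{-\al}$. Since $s\le\tau/r$ and $1-e^{-s}=\tau/(r+\tau)\le s$,
\[
\mathfrak m((R,\infty))\le\frac{\sin\pi\al}{\pi\al}R^{-\al}\quad(R>0),\qquad\frac{d\mathfrak m}{dr}\ge\frac{\sin\pi\al}{4\pi}r^{-1-\al}\quad(r\ge\tau).
\]
Summing the geometric series gives
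\[
K(z)=\int_0^\infty\frac{(r+\tau)z}{1+rz}\,d\mathfrak m(r),
\]
which provides the analytic extension.

The argument of the integrand lies between $0$ and $\arg z$, so $K(\Sigma)\subset\Sigma$. By \eqref{eqn:sector}, its modulus on $\Sigma$ is at most $2\min(1,r|z|)+2\tau|z|$. Moreover,
\[
\int_0^\infty\min(1,r|z|)\,d\mathfrak m(r)\le\frac{\sin\pi\al}{\pi\al(1-\al)}|z|^\al\le2|z|^\al,\qquad2\tau^{1-\al}|z|\le6|z|^\al\quad(\tau|z|\le3).
\]
This proves (i).

On $[0,\infty)$, the integrand is increasing and concave in $z$. For $\tau x\le1$,
\[
K'(x)=\int_0^\infty\frac{r+\tau}{(1+rx)^2}\,d\mathfrak m(r)\ge\frac{\mathfrak m([1/x,2/x])}{9x}\ge cx^{\al-1},
\]
which proves (ii). Finally, the $b_j$ decrease. So all coefficients of $K$ as a power series in $\xi=1-\tau z$ are nonpositive, apart from the constant term. This gives (iii).

\end{document}
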